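\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}

\begin{document}
\title{The $\tau$-Hochschild groups and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\tau$-Hochschild cohomology and homology are not derived invariants of algebras of finite global dimension, in any positive degree. Their dimensions can change by arbitrary integers, and can be unbounded on a single derived equivalence class.
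\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $A$ be a basic finite dimensional $k$-algebra. Cibils, Lanzilotta, Marcos and Solotar \cite{CLMS1, CLMS2} used the higher Auslander--Reiten translates of the bimodule $A$ to define its $\tau$-Hochschild cohomology $\HH^n_\tau(A)$ and homology $\HH_n^\tau(A)$ for $n\geq 1$. These are Morita invariants, and they are at least as large as the Hochschild groups $\HH^n(A)$ and $\HH_n(A)$.

The Hochschild groups are preserved by derived equivalences \cite{Ric91, Kel}. Armenta asks in \cite[Question 6.7]{Arm} whether the same holds for the $\tau$-Hochschild groups of algebras of finite global dimension. He notes that it does when both algebras are hereditary, and identifies degree one and global dimension two as the first open case.

We answer this question in the negative, in every degree and for both theories. More precisely, the changes in dimension of the $2d$ groups in degrees $1, \dots, d$ can be prescribed independently, using algebras of global dimension at most $d+1$; see Theorem \ref{thm:A}. This bound is optimal, and $d=1$ is the case singled out in \cite{Arm}.

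We also determine how the groups behave on the derived equivalence class of a connected hereditary algebra. If there are at least three simple modules, the dimensions are constant exactly in type $\mathbb{A}$, and bounded exactly in the Dynkin and Euclidean types; see Theorem \ref{thm:B}. From the wild case we obtain, for each $d$, a single class on which all $2d$ dimensions are unbounded; see Theorem \ref{thm:C}.

The tools are classical. We rely on Happel's description of the minimal bimodule resolution \cite{Hap89}, the tilting modules of \cite{APR}, Rickard's argument for trivial extensions \cite{Ric89b}, and the classification of acyclic quivers of finite mutation type \cite{BR}.

Here is the plan of the paper. Section 2 reduces the comparison of $\tau$-Hochschild groups to a count of dimensions. In Section 3, we state the three theorems and deduce the third from the first two. Theorem \ref{thm:A} is proved in Section 4, and Theorem \ref{thm:B} in Section 5.

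\section{Minimal resolutions and the $\tau$-Hochschild groups}

In this section, we recall the $\tau$-Hochschild groups and collect the estimates that we need. For derived categories and tilting theory, see \cite{Hap88, Ric89a}.

All algebras are basic and finite dimensional, and all modules are finite dimensional right modules unless stated otherwise. We write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Paths are composed from left to right. A vertex $i$ gives an idempotent $e_i$, a projective module $P_i=e_iA$ and a simple module $S_i$. Thus $e_iAe_l=\Hom_A(P_l,P_i)$ is spanned by the paths from $i$ to $l$. An algebra is \emph{triangular} if its quiver has no oriented cycles.

Let $\mathbf{P}_\bullet(A)$ be the minimal projective resolution of $A$ over the enveloping algebra $A^e$. For a bimodule $X$, we have the complexes
$$C^\bullet(A,X)=\Hom_{A^e}(\mathbf{P}_\bullet(A),X) \quad\mbox{and}\quad C_\bullet(A,X)=X\otimes_{A^e}\mathbf{P}_\bullet(A),$$
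with differentials $\delta^n\colon C^n\rightarrow C^{n+1}$ and $\partial_n\colon C_n\rightarrow C_{n-1}$. They compute Hochschild cohomology and homology. We drop $X$ from the notation when $X=A$.

For $n\geq 1$, put $\tau_n=\tau\Omega^{n-1}$, taken over $A^e$. Following \cite{CLMS1, CLMS2}, one sets
$$\HH^n_\tau(A,X)=D\Hom_{A^e}(X,\tau_nA) \quad\mbox{and}\quad \HH_n^\tau(A,X)=\Hom_{A^e}(DX,\tau_nA).$$
The bimodule $\tau_nA$ is the kernel of $\nu\mathbf{P}_n(A)\rightarrow \nu\mathbf{P}_{n-1}(A)$, where $\nu$ is the Nakayama functor. Since $\Hom_{A^e}(-,\nu P)\simeq D\Hom_{A^e}(P,-)$ for $P$ projective, we have
\begin{align}\label{equ:def}
\HH^n_\tau(A,X)\simeq \operatorname{Coker}\delta^{n-1} \quad\mbox{and}\quad \HH_n^\tau(A,X)\simeq \operatorname{Ker}\partial_n.
\end{align}
It is convenient to use (\ref{equ:def}) for $n=0$ as well, where it gives $C^0(A,X)$ and $C_0(A,X)$.

Put $m_j(i,l)=\dim\Ext^j_A(S_i,S_l)$. By \cite[1.5]{Hap89}, this is the multiplicity of $Ae_i\otimes e_lA$ in $\mathbf{P}_j(A)$. Therefore
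\begin{align}\label{equ:terms}
C^j(A,X)\simeq\bigoplus_{i,l}(e_iXe_l)^{m_j(i,l)} \quad\mbox{and}\quad C_j(A,X)\simeq\bigoplus_{i,l}(e_lXe_i)^{m_j(i,l)}.
\end{align}
We write $c^j(A)=\dim C^j(A)$ and $c_j(A)=\dim C_j(A)$.

The next lemma allows us to compare derived equivalent algebras without computing any differential.

\begin{lem}\label{lem:diff}
Let $A$ and $B$ be derived equivalent algebras of finite global dimension. For each $n\geq 1$, we have
\begin{align*}
\dim\HH^n_\tau(A)-\dim\HH^n_\tau(B)&=\sum_{j>n}(-1)^{j-n-1}\bigl(c^j(A)-c^j(B)\bigr),\\
\dim\HH_n^\tau(A)-\dim\HH_n^\tau(B)&=\sum_{j>n}(-1)^{j-n-1}\bigl(c_j(A)-c_j(B)\bigr).
\end{align*}
\end{lem}

\begin{proof}
Put $h^j=\dim\HH^j(A)$ and $r^j=\operatorname{rank}\delta^j$. Then
\begin{align}\label{equ:rank}
\dim\HH^n_\tau(A)=h^n+r^n \quad\mbox{and}\quad c^{j}(A)=r^{j-1}+h^{j}+r^{j}.
\end{align}
The complex is bounded, so $r^n=\sum_{j>n}(-1)^{j-n-1}(c^j(A)-h^j)$. The numbers $h^j$ are derived invariants \cite{Ric91}, and the first formula follows. For the second, use $h_j=\dim\HH_j(A)$ and $r_j=\operatorname{rank}\partial_{j+1}$. These satisfy the same identities, and the $h_j$ are derived invariants by \cite{Kel}.
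\end{proof}

For an algebra $R$ and a bimodule $N$, we denote by $R\ltimes N$ the trivial extension, in which $N$ is an ideal of square zero.

\begin{lem}\label{lem:bounds}
Let $m,n\geq 0$. Then the following statements hold.
\begin{enumerate}
\item For an $A$-bimodule $X$ and a $B$-bimodule $Y$, we have
\begin{align*}
\dim\HH^{m+n}_\tau(A\otimes B,X\otimes Y)&\geq \dim\HH^m_\tau(A,X)\cdot\dim\HH^n_\tau(B,Y),\\
\dim\HH_{m+n}^\tau(A\otimes B,X\otimes Y)&\geq \dim\HH_m^\tau(A,X)\cdot\dim\HH_n^\tau(B,Y).
\end{align*}
\item $\HH_n^\tau(A,DA)\simeq D\HH^n_\tau(A)$.
\item $\HH_n^\tau(R,N)$ embeds in $\HH_n^\tau(R\ltimes N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The resolution $\mathbf{P}_\bullet(A)\otimes\mathbf{P}_\bullet(B)$ has radical differentials, so it is minimal. Hence the complexes for $(A\otimes B,X\otimes Y)$ are the tensor products of those for $(A,X)$ and $(B,Y)$. The cycles of degree $m+n$ contain $\operatorname{Ker}\partial_m\otimes\operatorname{Ker}\partial_n$. Dually, the projection of the cochains of degree $m+n$ onto $\operatorname{Coker}\delta^{m-1}\otimes\operatorname{Coker}\delta^{n-1}$ kills the coboundaries. This gives (1). Statement (2) follows from $C_\bullet(A,DA)\simeq DC^\bullet(A)$.

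For (3), grade $\Gamma=R\ltimes N$ by putting $N$ in degree one. We may take $\mathbf{P}_\bullet(\Gamma)$ to be graded, with terms generated in nonnegative degrees. Its degree zero part is a projective resolution of $R$ over $R^e$ with radical differentials, so it is $\mathbf{P}_\bullet(R)$. The subcomplex generated by this part is $\Gamma\otimes_R\mathbf{P}_\bullet(R)\otimes_R\Gamma$, and it is a direct summand in each term. Applying $\Gamma\otimes_{\Gamma^e}-$, we see that $C_\bullet(R,\Gamma)=C_\bullet(R)\oplus C_\bullet(R,N)$ is a subcomplex of $C_\bullet(\Gamma)$. Now take cycles.
\end{proof}

\begin{lem}\label{lem:triang}
Let $A$ be a triangular algebra whose quiver has $p$ vertices and $q$ arrows. Then $\dim\HH^1_\tau(A)\geq q-p$, and $\HH_n^\tau(A)=0$ for all $n\geq 1$.
\end{lem}

\begin{proof}
By (\ref{equ:terms}), we have $c^0(A)=p$ and $c^1(A)\geq q$. If $m_n(i,l)\neq 0$ with $n\geq 1$, then the quiver has a nontrivial path from $i$ to $l$, and so $e_lAe_i=0$. Hence $c_n(A)=0$.
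\end{proof}

\section{The main results}

In this section, we formulate the results. The first shows that a derived equivalence can change the dimensions of the $\tau$-Hochschild groups in any way.

\begin{thm}\label{thm:A}
Let $d\geq 1$, and let $x_1,\dots,x_d,y_1,\dots,y_d$ be integers. Then there exist connected, derived equivalent algebras $\Lambda$ and $\Gamma$ of global dimension at most $d+1$ such that, for $1\leq n\leq d$,
\begin{align*}
\dim\HH^n_\tau(\Lambda)-\dim\HH^n_\tau(\Gamma)&=x_n,\\
\dim\HH_n^\tau(\Lambda)-\dim\HH_n^\tau(\Gamma)&=y_n.
\end{align*}
Both algebras can be chosen to be quadratic monomial. Consequently, for each $n\geq 1$, neither $\HH^n_\tau$ nor $\HH_n^\tau$ is a derived invariant of algebras of finite global dimension.
\end{thm}

The bound $d+1$ cannot be lowered. If the global dimension is at most $d$, then $C^{d+1}$ and $C_{d+1}$ vanish. The $\tau$-Hochschild groups in degree $d$ are then the usual ones, which forces $x_d=y_d=0$.

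For a quiver $Q$ without oriented cycles, let $\mathcal{D}(Q)$ be the class of algebras that are derived equivalent to $kQ$. These algebras are triangular \cite[IV.1]{Hap88}, so their $\tau$-Hochschild homology vanishes in positive degrees by Lemma \ref{lem:triang}. The cohomology behaves as follows.

\begin{thm}\label{thm:B}
Let $Q$ be a connected quiver with $p$ vertices and no oriented cycles. Consider the sequence $(\dim\HH^n_\tau(A))_{n\geq 1}$ as a function of $A\in\mathcal{D}(Q)$.
\begin{enumerate}
\item It is constant if and only if $p\leq 2$ or $Q$ is of Dynkin type $\mathbb{A}$.
\item It takes finitely many values if and only if $p\leq 2$ or $Q$ is Dynkin or Euclidean. In all other cases, $\dim\HH^1_\tau(A)$ is unbounded.
\end{enumerate}
\end{thm}

We prove these two theorems in Sections 4 and 5. Assuming them, we transfer the unboundedness in Theorem \ref{thm:B}(2) to the other degrees and to homology.

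\begin{thm}\label{thm:C}
For each $d\geq 1$, there are pairwise derived equivalent algebras $\Lambda_1,\Lambda_2,\dots$ of finite global dimension such that, for $1\leq n\leq d$, both $\dim\HH^n_\tau(\Lambda_t)$ and $\dim\HH_n^\tau(\Lambda_t)$ tend to infinity with $t$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:B}(2), there are pairwise derived equivalent algebras $H_t$ of finite global dimension with $\dim\HH^1_\tau(H_t)\rightarrow\infty$. The $\tau$-Hochschild groups are additive on products of algebras, so we may treat each degree $n$ and each theory separately.

For cohomology, take an algebra $E$ of finite global dimension with $\HH^{n-1}_\tau(E)\neq 0$. If $n=1$, use $E=k$; otherwise Theorem \ref{thm:A} provides one. The algebras $E\otimes H_t$ have finite global dimension and are derived equivalent \cite{Ric91}. By Lemma \ref{lem:bounds}(1), we have $\dim\HH^n_\tau(E\otimes H_t)\geq\dim\HH^1_\tau(H_t)$.

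For homology, let $L$ be the radical square zero algebra with quiver $0\rightarrow 1\rightarrow\cdots\rightarrow n$. Let $S$ be the simple left module at $n$, and consider the bimodule $U=S\otimes e_0L$. It is projective as a right module and $e_0S=0$, so $U\Lt_LU=0$. For an algebra $H$ of finite global dimension, put
$$R=L\otimes H,\quad N=U\otimes DH \quad\mbox{and}\quad \Gamma(H)=R\ltimes N.$$
We show in three steps that the algebras $\Gamma(H_t)$ have the required properties.

\emph{Step 1}\; The algebra $\Gamma=\Gamma(H)$ has finite global dimension. Indeed, let $X$ be a bounded complex of $R$-modules, viewed as a complex of $\Gamma$-modules. There is an exact triangle
$$X\Lt_RN\longrightarrow X\Lt_R\Gamma\longrightarrow X\longrightarrow (X\Lt_RN)[1].$$
Its second term is perfect, since $R$ has finite global dimension. We have $N\Lt_RN=0$, so the triangle for $X\Lt_RN$ shows that $X\Lt_RN$ is perfect over $\Gamma$. Hence so is $X$. This applies to every simple $\Gamma$-module.

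\emph{Step 2}\; If $H$ and $H'$ are derived equivalent, so are $\Gamma(H)$ and $\Gamma(H')$. We follow the proof of \cite[Theorem 3.1]{Ric89b}. Let $T$ be a tilting complex over $H$ with endomorphism algebra $H'$. The complex $\widetilde{T}=(L\otimes T)\otimes_R\Gamma$ generates the perfect complexes over $\Gamma$, and
$$\Hom(\widetilde{T},\widetilde{T}[j])\simeq \bigl(L\otimes\Hom(T,T[j])\bigr)\oplus\bigl(U\otimes\Hom(T,T\otimes_HDH[j])\bigr).$$
There is a natural isomorphism $\Hom(T,T\otimes_HDH[j])\simeq D\Hom(T[j],T)$. Hence both summands vanish for $j\neq 0$. For $j=0$, the first is the subalgebra $L\otimes H'$. The second is an ideal of square zero, isomorphic to $U\otimes DH'$ as a bimodule. So $\widetilde{T}$ is a tilting complex with endomorphism algebra $\Gamma(H')$.

\emph{Step 3}\; By (\ref{equ:terms}), we have $C_j(L,U)=\bigoplus_i e_{i+j}Ue_i$. This space is one dimensional for $j=n-1,n$, and zero otherwise. Thus $\HH_{n-1}^\tau(L,U)\simeq k$. The three parts of Lemma \ref{lem:bounds} now yield
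$$\dim\HH_n^\tau(\Gamma(H))\geq\dim\HH_n^\tau(R,N)\geq\dim\HH_1^\tau(H,DH)=\dim\HH^1_\tau(H).$$
Taking $H=H_t$ finishes the proof.
\end{proof}

\section{The quadratic monomial case}

In this section, we prove Theorem \ref{thm:A}. For each $n\geq 1$, we construct two derived equivalences, one changing only homology and the other only cohomology. We then join copies of them.

Let $A$ be a quadratic monomial algebra. By a \emph{$j$-chain}, we mean a path $\alpha_1\cdots\alpha_j$ in which every $\alpha_s\alpha_{s+1}$ is a relation. The module $\rad P_i$ is the direct sum of the $\alpha A$ over the arrows $\alpha$ starting at $i$. The syzygy of $\alpha A$ is the direct sum of the $\beta A$ over the relations $\alpha\beta$. So $m_j(i,l)$ is the number of $j$-chains from $i$ to $l$, and (\ref{equ:terms}) becomes the following rule.

\vskip 5pt

\noindent $(\ast)$\quad The number $c^j(A)$ counts the pairs formed by a $j$-chain and a nonzero path with the same source and target. The number $c_j(A)$ counts the pairs formed by a $j$-chain and a nonzero path from its target to its source.

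\vskip 5pt

We use four algebras with vertices $0,1,\dots,n+1$. The algebras $B_n$ and $E_n$ have the quiver
\[\xymatrix{
0\ar[r]^-{a_1}\ar@/_1.5pc/[rrrr]_-{c} & 1\ar[r]^-{a_2} & \cdots\ar[r]^-{a_n} & n\ar[r]^-{a_{n+1}} & n+1.
}\]
The algebra $A_n$ has the quiver
\[\xymatrix{
0\ar[r]^-{a_1} & 1\ar[r]^-{a_2} & \cdots\ar[r]^-{a_n} & n\ar[r]^-{c}\ar@/^1.5pc/[lll]^-{a_{n+1}} & n+1,
}\]
and $F_n$ has the quiver
\[\xymatrix{
0\ar[r]^-{a_1}\ar@/_1.5pc/[rrr]_-{c} & 1\ar[r]^-{a_2} & \cdots\ar[r]^-{a_n} & n\ar[r]^-{a_{n+1}} & n+1.
}\]
The relations of $A_n$, $B_n$ and $F_n$ are $a_ia_{i+1}$ for $1\leq i\leq n$. Those of $E_n$ are $a_ia_{i+1}$ for $1\leq i\leq n-1$. There are no $(n+2)$-chains, so all four algebras have global dimension at most $n+1$.

The nonzero paths of length at least two are as follows. There are none in $B_n$. In $E_n$ there is only $a_na_{n+1}$, and in $F_n$ only $ca_{n+1}$. In $A_n$ they are $a_{n+1}a_1$ and $a_nc$, together with $a_2a_1c$ if $n=1$.

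We recall the tilting modules of \cite{APR}. Let $\Sigma$ be a set of sinks in the quiver of an algebra $A$, none of which is an isolated vertex. For $s\in\Sigma$, the arrows ending at $s$ define an exact sequence
\begin{align}\label{equ:apr}
0\longrightarrow P_s\longrightarrow\bigoplus_{\alpha\colon i\rightarrow s}P_i\longrightarrow M_s\longrightarrow 0.
\end{align}
It shows that $\Ext^1_A(M_s,X)\simeq (X/\rad X)e_s$. It follows that
$$T_\Sigma=\bigoplus_{i\notin\Sigma}P_i\oplus\bigoplus_{s\in\Sigma}M_s$$
is a tilting module, and so $\End_A(T_\Sigma)$ is derived equivalent to $A$.

\begin{lem}\label{lem:tilt}
Let $\Sigma=\{n+1\}$. Then $\End_{B_n}(T_\Sigma)\simeq A_n$ and $\End_{F_n}(T_\Sigma)\simeq E_n$. In both cases, the vertex $0$ corresponds to the summand $P_0$.
\end{lem}

\begin{proof}
Write $M=M_{n+1}$. We number the summands by $T_i=P_i$ for $i<n$, $T_n=M$ and $T_{n+1}=P_n$. An arrow $i\rightarrow l$ of the new algebra has to be sent to a map $T_l\rightarrow T_i$. For $i<n$, we send $a_i$ to the old map $a_i\colon P_i\rightarrow P_{i-1}$.

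Consider first $B_n$. The module $M$ has generators $u\in Me_0$ and $w\in Me_n$, subject to $uc=wa_{n+1}$. It has the basis $u,ua_1,w,uc$. Hence $u,ua_1,w$ give a basis of the maps from $P_0,\dots,P_n$ to $M$.

A map $M\rightarrow X$ is a pair $(u',w')\in Xe_0\times Xe_n$ with $u'c=w'a_{n+1}$. For $X=P_i$ with $i\leq n$, this forces $u'=0$ and $w'\in ka_n$. So the maps from $M$ to $P_0,\dots,P_n$ are spanned by $f=(0,a_n)\colon M\rightarrow P_{n-1}$. For $X=M$, we find that $\End(M)$ has as a basis the identity, together with $(0,ua_1)$ if $n=1$.

Send the arrows $a_n$, $a_{n+1}$ and $c$ of $A_n$ to $f$, $u$ and $w$, respectively. The relations hold, since $f\circ u=0$ and, for $n\geq 2$, $a_{n-1}\circ f=0$. The path $a_nc$ goes to the old map $a_n$. If $n\geq 2$, the path $a_{n+1}a_1$ goes to $ua_1$. If $n=1$, it goes to the endomorphism $(0,ua_1)$, and $a_2a_1c$ goes to $ua_1$. Thus the nonzero paths of $A_n$ are sent bijectively to a basis of $\End(T_\Sigma)$.

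Now consider $F_n$. Here $M=S_n$. The maps from $P_0,\dots,P_n$ to $M$ are spanned by the projection $\pi\colon P_n\rightarrow M$. Since $ca_{n+1}\neq 0$, the maps in the other direction are spanned by the map $g\colon M\rightarrow P_{n-1}$ with $g\circ\pi=a_n$. Send the arrows $a_n$, $a_{n+1}$ and $c$ of $E_n$ to $g$, $\pi$ and $c\colon P_n\rightarrow P_0$, respectively. Again the relations hold, and the nonzero paths are sent bijectively to a basis.
\end{proof}

\begin{prop}\label{prop:jump}
Let $m,n\geq 1$. Then the following statements hold.
\begin{enumerate}
\item $\dim\HH^m_\tau(A_n)=\dim\HH^m_\tau(B_n)$. The difference $\dim\HH_m^\tau(A_n)-\dim\HH_m^\tau(B_n)$ is $1$ if $m\in\{n-1,n\}$, and $0$ otherwise.
\item $\HH_m^\tau(F_n)=0=\HH_m^\tau(E_n)$. The difference $\dim\HH^m_\tau(F_n)-\dim\HH^m_\tau(E_n)$ is $1$ if $m=n$, and $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
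By Lemmas \ref{lem:diff} and \ref{lem:tilt}, we only need $c^j$ and $c_j$ for $j\geq 2$. Throughout the proof, $j$ is restricted to this range. Every $j$-chain then has the form $a_{i+1}\cdots a_{i+j}$ with $0\leq i\leq n+1-j$. We apply $(\ast)$ to the above list of nonzero paths.

In $A_n$ and $B_n$, the only such chain with a parallel nonzero path is $a_1\cdots a_{n+1}$. That path is $e_0$ in $A_n$ and $c$ in $B_n$. So $c^j(A_n)=c^j(B_n)$. Since $B_n$ is triangular, $c_j(B_n)=0$. The pairs counted by $c_j(A_n)$ are those of
$$(a_1\cdots a_{n+1},\,e_0),\quad (a_1\cdots a_n,\,a_{n+1}),\quad (a_2\cdots a_{n+1},\,a_1),\quad (a_2\cdots a_n,\,a_{n+1}a_1)$$
whose chain has length $j$. Hence $c_j(A_n)$ is $1,2,1$ for $j=n+1,n,n-1$, respectively, and is zero otherwise. The alternating sum in Lemma \ref{lem:diff} is therefore $0$ for $m>n$, $1$ for $m=n$, $2-1$ for $m=n-1$, and $\pm(1-2+1)$ for $m\leq n-2$. This proves (1).

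The algebras $E_n$ and $F_n$ are triangular, so their homology vanishes by Lemma \ref{lem:triang}. We have $c^j(E_n)=0$. The pairs counted by $c^j(F_n)$ are those of
$$(a_1\cdots a_{n+1},\,ca_{n+1}) \quad\mbox{and}\quad (a_1\cdots a_n,\,c)$$
whose chain has length $j$. So the alternating sum is $0$ for $m>n$, $1$ for $m=n$, and $\pm(1-1)$ for $m<n$. This proves (2).
\end{proof}

We can now prove Theorem \ref{thm:A}.

\begin{proof}
To an ordered pair of algebras, we assign the vector in $\mathbb{Z}^{2d}$ formed by the differences in the theorem. By Proposition \ref{prop:jump}, the vectors of the pairs $(F_n,E_n)$ and $(A_n,B_n)$, for $1\leq n\leq d$, form a basis of $\mathbb{Z}^{2d}$. Reversing a pair changes the sign of its vector. So we can write $(x_1,\dots,x_d,y_1,\dots,y_d)$ as the sum of the vectors of pairs $(G_1,G'_1),\dots,(G_t,G'_t)$, each of which is one of these pairs or its reverse.

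Define $[G_1,\dots,G_t]$ by taking the disjoint union of the bound quivers of the $G_s$, and adding a vertex $\omega$ with one arrow to the vertex $0$ of each $G_s$. We impose no new relations. This algebra is connected and quadratic monomial. Its $j$-chains for $j\geq 2$ are those of the $G_s$, and a path that starts in some $G_s$ stays there. Hence its global dimension is at most $d+1$. Moreover, for $j\geq 2$, its numbers $c^j$ and $c_j$ are the sums of those of the $G_s$.

Put $\Lambda=[G_1,\dots,G_t]$ and $\Gamma=[G'_1,\dots,G'_t]$. By Lemma \ref{lem:diff}, it remains to show that they are derived equivalent. Let $K_s$ be the member of the $s$-th pair that has the form $B_n$ or $F_n$, and put $K=[K_1,\dots,K_t]$. Each $K_s$ contributes one sink to $K$. Let $\Sigma$ be a set of these sinks.

For every indecomposable summand $X\neq P_\omega$ of $T_\Sigma$, we have $\Hom_K(P_\omega,X)=0$ and $\Hom_K(X,P_\omega)=\Hom_K(X,\rad P_\omega)$. Here $\rad P_\omega$ is the direct sum of the modules $P_0$ of the $K_s$. So Lemma \ref{lem:tilt} shows that $\End_K(T_\Sigma)$ is obtained from $[K_1,\dots,K_t]$ by replacing each $K_s$ whose sink lies in $\Sigma$ by the other member of its pair. Both $\Lambda$ and $\Gamma$ arise in this way, and so both are derived equivalent to $K$.
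\end{proof}

\begin{rem}
(1) For $n=1$, the four algebras have three vertices and global dimension at most two. We have $\dim\HH^1_\tau(F_1)=3$ and $\dim\HH^1_\tau(E_1)=2$, while $\dim\HH_1^\tau(A_1)=1$ and $\HH_1^\tau(B_1)=0$.

(2) The algebras $A_n$ and $B_n$ are derived-discrete \cite{Vos}, as are $E_n$ and $F_n$ for $n\geq 2$. The derived equivalences between them are special cases of the classification in \cite{BGS}. We gave explicit tilting modules in order to keep track of the vertex $0$.
\end{rem}

\section{The hereditary case}

In this section, we prove Theorem \ref{thm:B}. Let $Q$ be as in that theorem. Every algebra in $\mathcal{D}(Q)$ is triangular with $p$ vertices, and so has global dimension less than $p$.

\begin{lem}\label{lem:dim}
If $Q$ is Dynkin or Euclidean, then $\dim A\leq p^2$ for all $A\in\mathcal{D}(Q)$. If $Q$ is neither and $p\geq 3$, then $\dim A$ is unbounded on $\mathcal{D}(Q)$.
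\end{lem}

\begin{proof}
The Euler form is a derived invariant, and it is positive semidefinite in the first case. Evaluating it at $[P_i]-[P_l]$ for $i\neq l$ gives $\dim e_iAe_l+\dim e_lAe_i\leq 2$. Since $e_iAe_i=k$, we get $\dim A\leq p^2$.

The second statement is essentially due to \cite{BR}. It is proved there that the mutation class of such a quiver $Q$ is infinite. Every quiver in this class is the quiver of a cluster-tilted algebra of type $Q$ \cite{BMR}. By \cite{ABS}, such an algebra has the form $A\ltimes\Ext^2_A(DA,A)$ for a tilted algebra $A\in\mathcal{D}(Q)$. A bound on $\dim A$ would bound the dimensions of these cluster-tilted algebras. They would then have only finitely many quivers, a contradiction.
\end{proof}

\begin{lem}\label{lem:parallel}
Assume that $Q$ is Dynkin or Euclidean, not of Dynkin type $\mathbb{A}$, and that $p\geq 3$. Then $c^2(A)\neq 0$ for some $A\in\mathcal{D}(Q)$.
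\end{lem}

\begin{proof}
The underlying graph of $Q$ is either a tree with a vertex of valency at least three, or a cycle. Reflections at sinks and sources do not change $\mathcal{D}(Q)$. So we may assume that we are in one of the following situations.
\begin{enumerate}
\item[(a)] $Q$ is a tree with an arrow $w\rightarrow x$, where $w$ is a source and $s\geq 2$ arrows start at $x$. We put $X=\{x\}$.
\item[(b)] $Q$ is a cycle with a unique source $w$, a unique sink $y$, and an arrow $w\rightarrow x$ with $x\neq y$. We let $X$ consist of all vertices other than $w$ and $y$.
\end{enumerate}

Put $H=kQ$, $e=\sum_{i\notin X}e_i$ and $\overline{H}=H/HeH$. We claim that
$$T=eH\oplus\overline{H}[-1]$$
is a tilting complex. We have $\Hom_H(eH,\overline{H})=0$. The set $X$ contains no sink, whereas the socle of a projective module is supported at sinks. So $\Hom_H(\overline{H},eH)=0$. The $\overline{H}$-modules are closed under extensions, and hence $\Ext^1_H(\overline{H},Y)=0$ for every $\overline{H}$-module $Y$. Since $H$ is hereditary, it follows that $\Hom(T,T[j])=0$ for $j\neq 0$. Finally, $HeH$ is projective and is a quotient of a sum of copies of $eH$. So $H$ lies in the thick subcategory generated by $T$, and the claim holds.

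Let $A=\End(T)$, with the vertices $w$ and $x$ corresponding to $e_wH$ and $e_x\overline{H}[-1]$. The equivalence $\mathbb{R}\!\Hom_H(T,-)$ sends $S_x[-1]$ to the simple $A$-module $S'_x$ at $x$. Since $S_w$ is injective and $\overline{H}e_w=0$, it sends $S_w$ to the simple $A$-module $S'_w$ at $w$. Therefore
$$\Ext^2_A(S'_w,S'_x)\simeq\Ext^1_H(S_w,S_x)\neq 0.$$

On the other hand, $e_wAe_x\simeq\Ext^1_H(e_x\overline{H},P_w)$. The kernel of $P_x\rightarrow e_x\overline{H}$ is $\bigoplus_{x\rightarrow z}P_z$ in case (a), and $P_y$ in case (b). Apply $\Hom_H(-,P_w)$ and count paths starting at $w$. We obtain $\dim e_wAe_x=s-1$ in case (a), and $\dim e_wAe_x=2-1$ in case (b). By (\ref{equ:terms}), we have $c^2(A)\neq 0$.
\end{proof}

We finish with the proof of Theorem \ref{thm:B}.

\begin{proof}
Let $A\in\mathcal{D}(Q)$. If $p\leq 2$, then $A$ is hereditary, and $c^j(A)=0$ for $j\geq 2$. We claim that the same vanishing holds in type $\mathbb{A}$. In that case, the quiver of $A$ is a tree; see \cite{AH} and \cite[Chapter IV]{Hap88}. If $e_iAe_l\neq 0$, the vertices on the path from $i$ to $l$ form a convex subcategory of $A$, which is hereditary. Extensions between $S_i$ and $S_l$ can be computed in this subcategory, so $m_j(i,l)=0$ for $j\geq 2$. This proves the claim. In both cases, $\delta^n=0$ for all $n\geq 1$. Hence $\HH^n_\tau(A)=\HH^n(A)$, which does not depend on $A$.

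If $Q$ is Dynkin or Euclidean, then both the dimension and the global dimension of $A$ are bounded, by Lemma \ref{lem:dim}. So the total dimension of $C^\bullet(A)$ is bounded, and only finitely many sequences occur. Assume in addition that $p\geq 3$ and that $Q$ is not of type $\mathbb{A}$. Take $A$ as in Lemma \ref{lem:parallel}. Since $\HH^2(A)\simeq\HH^2(kQ)=0$, the identities (\ref{equ:rank}) give $r^1+r^2=c^2(A)>0$. So for $n=1$ or $n=2$, we have
$$\dim\HH^n_\tau(A)>\dim\HH^n(A)=\dim\HH^n(kQ)=\dim\HH^n_\tau(kQ).$$
Thus the sequence is not constant.

In the remaining case, $Q$ is wild and $p\geq 3$, so $\dim A$ is unbounded by Lemma \ref{lem:dim}. The dimension of a triangular algebra with $p$ vertices is bounded in terms of $p$ and the number of arrows. Hence the number of arrows is unbounded on $\mathcal{D}(Q)$. By Lemma \ref{lem:triang}, so is $\dim\HH^1_\tau(A)$.
\end{proof}

\end{document}
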